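\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Edge}{\operatorname{Edge}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\Tet}{\operatorname{Tet}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Cramer's rule and the Taylor-Woodward invariant]
{Cramer's rule and the Taylor-Woodward invariant of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Fix a closed, connected, oriented three-manifold $Y$ and a
representation $\rho:\pi_1(Y)\to SO(4)$.  Applying stationary phase to
the Turaev-Viro state sum, Taylor and Woodward \cite{tw} arrived at an
integral over the ways of realizing a triangulation of $Y$ by spherical
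tetrahedra, with no defect angles and with holonomy $\rho$.  The
integrand contains a principal minor of the matrix $H$ of derivatives
of the defect angles.  Their main theorem \cite[\S 6.2]{tw} says that
the integral does not depend on the choice of minor and, if it
converges, is unchanged by Pachner moves.  The proof finds one entry of
$H$ by differentiating the volume of a five-dimensional simplex in two
ways.  It also uses the Schl\"afli formula, block factorizations
obtained from the implicit function theorem, and two trigonometric
integrals.

The Euclidean prototype is due to Korepanov \cite{ko}, and its local
identities go back to Ponzano and Regge \cite{pr}.  Several ideas used
below are in \cite{ko}: to start from the derivative of a dihedral angle
along the opposite edge, to prove the symmetry of $H$ with five points,
to adjoin a new edge to the minor, and to compare the integrand with the
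volume elements of the vertices.  Izmestiev and Schlenker \cite{is}
showed, by exhibiting its kernel, that the change of the Euclidean $H$
under a Pachner move has rank one, and we use this idea too.  Dittrich
and Steinhaus \cite{ds} computed that change entry by entry; their
computation was shortened in \cite{dks,bd} by varying a Cayley-Menger
determinant.  Baratin and Freidel \cite{bf} studied a related state sum,
in both geometries, again by differentiating such determinants.

In this paper we give a short proof of the theorem of Taylor and
Woodward.  Five points of $S^3$ satisfy one linear relation, given by
Cramer's rule.  When cosines of lengths are used as coordinates, this
relation yields in a few lines the whole matrix $H$ of the boundary of a
four-simplex, signs included.  The symmetry of $H$ follows, and a single
row reduction then handles both Pachner moves.  No determinant is
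differentiated, and the Schl\"afli formula, the implicit functions and
the trigonometric integrals are not needed.  The proof is
self-contained and ends with Section \ref{inv}.  As a supplement we show
that the integral always converges, which \cite{tw} treats only for
$S^3$.

One constant in the statement has to be corrected.  The factor attached
to a vertex must be $1/2\pi^2$, the reciprocal of the volume of $S^3$.
With the printed factor $1/2\pi$ a $1$-$4$ move multiplies the integral
by $\pi$; see Section \ref{remarks}.

\section{Spherical tetrahedra and defect angles}

Let $T$ be a simplicial complex triangulating $Y$.  A {\em signed
labelling} assigns a length $l_e\in(0,\pi)$ to each edge and a sign
$s(\tau)$ to each tetrahedron, in such a way that the six lengths of
each $\tau$ are those of a non-degenerate tetrahedron in the unit sphere
$S^3\subset\R^4$.  Write $G_\tau=\det(\cos l_{ij})$ for the Gram
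determinant of that tetrahedron and $\phi_{e,\tau}$ for its interior
dihedral angle at $e$.  The defect angles and their derivatives are
$$ \omega_e=2\pi-\sum_{\tau\supset e}s(\tau)\phi_{e,\tau},\qquad
   H_{ef}=\frac{\partial\omega_e}{\partial l_f}. $$
The labelling is {\em flat} if every $\omega_e$ lies in $2\pi\Z$.  We
work with $x_e=\cos l_e$, with $D_\tau=s(\tau)\sqrt{G_\tau}$, and with
the rescaled matrix
\begin{equation}\label{K}
 K_{ef}=\frac{H_{ef}}{\sin l_e\,\sin l_f}
 =\sum_{\tau\supset e,f}\frac{s(\tau)}{\sin l_e}\,
   \frac{\partial\phi_{e,\tau}}{\partial x_f}.
\end{equation}

A {\em placement} of $T$ with holonomy $\rho$ is a $\rho$-equivariant
map $i\mapsto p_i$ from the vertices of the universal cover $\tilde T$
to $S^3$ which takes the vertices of each tetrahedron to a basis of
$\R^4$.  It defines a signed labelling by
$$ x_{ij}=\langle p_i,p_j\rangle,\qquad D_\tau=\det(p_i,p_j,p_k,p_m), $$
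where $ijkm$ is a positively ordered lift of $\tau$.

\begin{lemma}\label{plane}
\begin{enumerate}
\item The signed labelling of a placement is flat.
\item If $e$ and $f$ are opposite edges of $\tau$, then the term of
$\tau$ in \eqref{K} equals $-1/D_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=01$, and let $u_j$ be the projection of $p_j$ to the plane
orthogonal to $p_0$ and $p_1$.  Orient this plane so that
$$ \det(p_0,p_1,p_j,p_k)=\sin l_e\,\det(u_j,u_k). $$
If $\tau=01jk$ is positively ordered, then $s(\tau)\phi_{e,\tau}$ is the
oriented angle from $u_j$ to $u_k$.  These pairs $jk$ form an oriented
cycle, the link of $e$, so the angles add up to a multiple of $2\pi$.

For (2), realize $\tau=0123$ in $S^3$ and vary $\phi=\phi_{e,\tau}$,
keeping the faces $012$ and $013$ rigid.  Of the six cosines only
$x_{23}=\mathrm{const}+|u_2||u_3|\cos\phi$ changes, and it does so at
the rate $-|u_2||u_3|\sin\phi=-|D_\tau|/\sin l_e$.
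\end{proof}

\section{Pentagon and volume identities}

Let $\Sigma$ be the boundary of the simplex $01234$, with either
orientation, and let $\tau_i$ be the tetrahedron omitting $i$.  Given a
placement $p_0,\dots,p_4$ of $\Sigma$, put $a_i=D_{\tau_i}$.  Up to a
common sign, $a_i=(-1)^i\det(p_0,\dots,\widehat{p_i},\dots,p_4)$, so
Cramer's rule reads
\begin{equation}\label{cramer}
 a_0p_0+\dots+a_4p_4=0.
\end{equation}
Let $A=a_0a_1a_2a_3a_4$, and let $\alpha\in\R^{\Edge(\Sigma)}=\R^{10}$
be the column vector with entries $\alpha_{ij}=a_ia_j$.

\begin{theorem}\label{five}
At every placement of $\Sigma$ the following hold.
\begin{enumerate}
\item (Pentagon identity) The matrix \eqref{K} of $\Sigma$ is
$$ K_\Sigma=-\alpha\alpha^{\top}/A. $$
\item (Volume identity) If $p_1,p_2,p_3$ are held fixed, the volume form
of $S^3$ at $p_4$ is
$$ \pm\,dx_{14}\wedge dx_{24}\wedge dx_{34}\,/\,a_0. $$
\end{enumerate}
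\end{theorem}

\begin{proof}
Move the five points on $S^3$.  Since $\langle\dot p_i,p_i\rangle=0$,
equation \eqref{cramer} gives
$$ \alpha^{\top}\dot x
 =\Big\langle\sum_i a_i\dot p_i,\ \sum_j a_jp_j\Big\rangle=0. $$
The nine edges other than $04$ can be varied independently, being the
edges of two non-degenerate tetrahedra $\tau_0,\tau_4$ glued along a
face.  So the velocities $\dot x$ fill the hyperplane $\alpha^\perp$.
By Lemma \ref{plane}(1) they are killed by $K_\Sigma$.  Hence each row
of $K_\Sigma$ is a multiple of $\alpha^{\top}$.

Let $\{i,j,k,m,n\}=\{0,\dots,4\}$.  Only $\tau_n$ contains both $ij$ and
$km$, so by Lemma \ref{plane}(2) row $ij$ has the entry $-1/a_n$ in
column $km$.  The multiple is therefore
$-1/(a_ka_ma_n)=-\alpha_{ij}/A$, which proves (1).

For (2), take an orthonormal basis $\xi_1,\xi_2,\xi_3$ of $p_4^\perp$.
On it $dx_{14}\wedge dx_{24}\wedge dx_{34}$ takes the value
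$\det(\langle p_i,\xi_j\rangle)_{1\le i,j\le3}$.  This is the
determinant of $p_1,\dots,p_4$ in the orthonormal basis
$\xi_1,\xi_2,\xi_3,p_4$, namely $\pm a_0$.
\end{proof}

\begin{corollary}\label{sym}
The matrices $K$ and $H$ are symmetric at every placement of $T$.
\end{corollary}

\begin{proof}
For disjoint edges use Lemma \ref{plane}(2).  Two edges $e,f$ of a
triangle lie together in exactly two tetrahedra.  So $K_{ef}$ and
$K_{fe}$ are the same as for the copy of $\Sigma$ on the five vertices
of those tetrahedra, and they agree by the pentagon identity.  (If some
$a_i$ vanishes, perturb the five points and use continuity.)  All other
off-diagonal entries are zero.
\end{proof}

\section{The three-manifold invariant}

\subsection{The integral}\label{defn}

Every flat signed labelling comes from a placement, by the usual
developing construction.  Put one tetrahedron of $\tilde T$ in $S^3$
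with the prescribed lengths and sign; this can be done uniquely up to
$SO(4)$.  Lengths and signs then determine the position of each
neighbor in turn.  A circuit around an edge $e$ rotates a tetrahedron by
$\pm\omega_e$, which is trivial.  Such circuits generate all loops of
adjacent tetrahedra, because $\tilde T$ is simply connected.  Thus each
tetrahedron receives a single position, and so does each vertex, since
its link is connected.  Uniqueness up to $SO(4)$ makes the result
equivariant for a representation, which is well defined up to conjugacy.

Let $P_T$ be the set of placements with holonomy $\rho$.  Choosing a
lift of each vertex identifies it with an open subset of
$(S^3)^{\Ver(T)}$.  This subset has full measure, since the four
vertices of a tetrahedron are distinct in $T$.  The centralizer
$Z\subset SO(4)$ of $\rho$ is compact and acts freely on $P_T$.  By the
previous paragraph, the manifold
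$$ M_T=P_T/Z $$
is the set of flat signed labellings with holonomy class $[\rho]$.  It
is the disjoint union over $s$ of the sets
$\mathcal L_{\flat,[\rho],s}$ of \cite{tw}.  A first-order variation of
a placement that preserves lengths is an infinitesimal rotation on each
tetrahedron, the same one on neighbors, so it is tangent to a $Z$-orbit.
Hence the lengths immerse $M_T$ in $\R^{\Edge(T)}$.  By flatness its
tangent spaces lie in $\ker H$.

At a point of $M_T$, choose a maximal set $\cC$ of edges for which the
principal submatrix $H_{\cC\cC}$ is invertible.  Then $\#\cC=\rank H$.
(Otherwise the Schur complement, being symmetric and non-zero, would
have an invertible principal block of size one or two, and $\cC$ could
be enlarged.)  The integrand of Taylor and Woodward is
\begin{equation}\label{omega}
 \Omega_T=\prod_{\tau\in\Tet(T)}G_\tau^{-1/4}
 \prod_{e\in\Edge(T)}\sin l_e\
 \frac{\bigwedge_{e\notin\cC}dl_e}{\sqrt{|\det H_{\cC\cC}|}},
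\end{equation}
a form of top degree on $\ker H$, defined up to sign.  It restricts to a
density $|\Omega_T|$ on $M_T$, which is zero at any point where
$\dim\ker H>\dim M_T$.  We set
\begin{equation}\label{I}
 I(T,[\rho])=(2\pi^2)^{-\#\Ver(T)}\int_{M_T}|\Omega_T|\ \in[0,\infty].
\end{equation}
The sum over signs in \cite{tw} is included in the integral over $M_T$.
No hypothesis is placed on $\rho$.

\subsection{Topological invariance}\label{inv}

A $1$-$4$ or $2$-$3$ move replaces one or two tetrahedra of a copy of
$\Sigma$ by the remaining ones.  These moves and their inverses connect
any two triangulations of a closed three-manifold \cite{pa}.

\begin{theorem}\label{main}
The number $I(T,[\rho])$ does not depend on the choice of $\cC$, and is
unchanged by the $2$-$3$ and $1$-$4$ moves.
\end{theorem}

\begin{proof}
In the coordinates $x_e$ the sines in \eqref{omega} cancel:
\begin{equation}\label{short}
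 \Omega_T=\pm\frac{\bigwedge_{e\notin\cC}dx_e}{\sqrt{|R|}},\qquad
 R=\det K_{\cC\cC}\prod_\tau D_\tau .
\end{equation}

Fix a basis $z$ of $\ker K$, complete it by vectors $y_1,\dots,y_r$ to a
basis of $\R^{\Edge(T)}$, and consider the ratio
$$ |\det(y,z)|\ \big/\ |\det(y_i^{\top}Ky_j)|^{1/2}. $$
Since $K$ is symmetric, adding kernel vectors to the $y_i$ changes
neither the numerator nor the denominator.  An invertible linear
substitution among the $y_i$ multiplies both by the same factor.  So the
ratio is independent of $y$.  When the $y_i$ are the coordinate vectors
of $\cC$, it equals $|\Omega_T(z)|\prod_\tau|D_\tau|^{1/2}$.  Hence
$|\Omega_T|$ is independent of $\cC$.

Now let $T'$ be obtained from $T$ by either move.  Number the five
vertices so that the tetrahedra removed are $\tau_0,\tau_4$ for a
$2$-$3$ move and $\tau_4$ for a $1$-$4$ move.  In both cases the edge
$04$ is new.  Orient $\Sigma$ so that $T'=T+\Sigma$ as $3$-chains, and
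lift the ball in which the move takes place to the universal cover.
Almost every choice of positions for the vertices of $T'$ is then a
placement of $T$, $T'$ and $\Sigma$ at once.  Each term of \eqref{K}
changes sign with the orientation of its tetrahedron.  So, extending
matrices and vectors by zero, the pentagon identity gives
$$ K'=K+K_\Sigma=K-\alpha\alpha^{\top}/A. $$

Row and column $04$ of $K$ are zero.  For each $e\ne04$, subtract
$\alpha_e/\alpha_{04}$ times row $04$ of $K'$ from row $e$, and do the
same with the columns.  What remains is $K$ with the one additional
diagonal entry $-(a_0a_4)^2/A$.  The same reduction applies to the
principal submatrix on $\cC'=\cC\cup\{04\}$.  Therefore
$$ \rank K'=\rank K+1,\qquad
   \det K'_{\cC'\cC'}=-\frac{(a_0a_4)^2}{A}\det K_{\cC\cC}, $$
and we may use $\cC'$ for $T'$.  The move multiplies $\prod D_\tau$ by
$\pm A/b^2$, where $b$ is the product of the $a_i$ over the tetrahedra
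removed.  Thus $R'=\pm(a_0a_4/b)^2R$.  Since $b=a_0a_4$ for a $2$-$3$
move and $b=a_4$ for a $1$-$4$ move, \eqref{short} gives
\begin{equation}\label{move}
 \Omega_{T'}=\pm\,\Omega_T,\qquad\text{respectively}\qquad
 \Omega_{T'}=\pm\,\Omega_T\wedge
 \frac{dx_{14}\wedge dx_{24}\wedge dx_{34}}{a_0}.
\end{equation}

Up to null sets, $M_{T'}$ is $M_T$ in the first case and the
$S^3$-bundle $(P_T\times S^3)/Z$ over $M_T$ in the second.  By the
volume identity, the last factor in \eqref{move} is the volume form of
the fiber.  By Tonelli's theorem it contributes $2\pi^2$, which cancels
the factor for the new vertex in \eqref{I}.
\end{proof}

When there are finitely many classes $[\rho]$, the theorem applies term
by term to their sum, the invariant $I(Y)$ of \cite{tw}.

\subsection{Convergence}

Let $\nu_T$ be the image on $M_T$ of the uniform probability measure on
$(S^3)^{\Ver(T)}$.  The following is the spherical counterpart of the
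constancy found in \cite[\S 5]{ko}.

\begin{proposition}\label{conv}
The measure $|\Omega_T|$ is a finite constant multiple of $\nu_T$.  In
particular $I(T,[\rho])<\infty$.
\end{proposition}

\begin{proof}
Since $\nu_T$ is a smooth positive density, we can write
$$ (2\pi^2)^{-\#\Ver(T)}|\Omega_T|=f_T\,\nu_T, $$
where $f_T$ is a finite measurable function of the placement.  By
\eqref{move} and the volume identity, $f_{T'}=f_T$ almost everywhere for
either move.  We exchange a given vertex $v$ for a new vertex $v'$ by a
sequence of moves, known in Regge calculus as a tent move.

The link of $v$ is a triangulated two-sphere, and so it is shellable, by
the theorems of Steinitz and Bruggesser-Mani \cite[Lectures 4 and
8]{zi}.  That is, its triangles can be ordered $t_1,\dots,t_n$ so that,
for $1<k<n$, the intersection of $t_k$ with the disk
$B_{k-1}=t_1\cup\dots\cup t_{k-1}$ is one edge or the union of two.  Let
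$T_k$ be obtained from $T$ by replacing the star of $v$ with the union
of joins
$$ (v'*B_k)\ \cup\ (vv'*\partial B_k)\ \cup\
   \big(v*(t_{k+1}\cup\dots\cup t_n)\big). $$
Then $T_0=T$, and $T_n$ is $T$ with $v$ renamed $v'$.  The step from
$T_{k-1}$ to $T_k$ is a Pachner move on the five vertices of $vv'*t_k$.
It is of type $1$-$4$ for $k=1$ and $4$-$1$ for $k=n$.  Otherwise it is
of type $2$-$3$ or $3$-$2$, according as $t_k$ meets $B_{k-1}$ in one
edge or two.

Hence $f_T(p_v,q)=f_T(p_{v'},q)$ for almost all $(p_v,p_{v'},q)$, where
$q$ lists the positions of the other vertices.  As $v$ was arbitrary,
$f_T$ is constant almost everywhere.
\end{proof}

\section{The value for the sphere $S^3$}\label{sphere}

Take $T=\Sigma$, so that $\rho$ is trivial and $Z=SO(4)$.  By the
pentagon identity we may choose $\cC=\{04\}$, and then $R=-(a_0a_4)^2$.
So
$$ \Omega_\Sigma=\pm\,dx_{12}\wedge dx_{13}\wedge dx_{23}\wedge
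 \frac{dx_{14}\wedge dx_{24}\wedge dx_{34}}{a_0}\wedge
 \frac{dx_{01}\wedge dx_{02}\wedge dx_{03}}{a_4}. $$
The first three coordinates determine $p_1,p_2,p_3$ up to $SO(4)$.  The
two fractions are the volume forms for $p_4$ and $p_0$, and each
contributes $2\pi^2$.  Given $x_{12},x_{13}\in(-1,1)$, the coordinate
$x_{23}$ ranges over an interval of length
$2\sqrt{(1-x_{12}^2)(1-x_{13}^2)}$.  The remaining integral is therefore
$2(\pi/2)^2$, and
$$ I(S^3)=(2\pi^2)^{-5}\,(2\pi^2)^2\,\frac{\pi^2}{2}
 =\frac{1}{16\pi^4}. $$

\section{Remarks on the original statement}\label{remarks}

\subsection{The constant}

Suppose that $2\pi^2$ is replaced by $c$ in \eqref{I}.  By \eqref{move},
a $1$-$4$ move then multiplies the result by $2\pi^2/c$.  The integral
for $S^3$ is finite and non-zero, so $c=2\pi^2$ is the only constant for
which Theorem \ref{main} holds.

The value $c=2\pi$ in \cite[\S 6.2]{tw} has two sources.  First, the
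integral
$$ \frac{1}{\sin l_a}\iint\sin l_b\,\sin l_c\,dl_b\,dl_c $$
over spherical triangles with a given side $l_a$ is stated there to be
$2$, whereas it is $\int_0^\pi2\sin^2l_b\,dl_b=\pi$.  Second, three
lengths allow two positions of the new vertex, and both occur in the sum
over signs.  Section \ref{sphere} likewise replaces the value
$2^5/\pi^3$ of \cite[\S 7]{tw}, where the last integrations are extended
over all of $[0,\pi]$ and repeated for all $2^5$ choices of signs.

\subsection{The choice of minor}

The definition in \cite[\S 6.1]{tw} asks for $H_{\cC\cC}$ to be positive
definite, while the proof there works with maximal non-degenerate
submatrices.  The latter is the meaning required for the degree of
\eqref{omega} to be $\dim\ker H$.  Indeed, reversing all the signs
$s(\tau)$ replaces $H$ by $-H$, so already for $\Sigma$ there is no
positive definite block of size $\rank H$ on half of $M_\Sigma$.  We
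have accordingly used invertible submatrices and the absolute value of
the determinant, as in \cite{ko}.

\end{document}
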